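# Sums of random polynomials: almost sure limits for arbitrary root laws, sharp rates, and many summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sum of independent polynomials of degree at most $n$, each with i.i.d. roots. Without any assumption on the root laws, we prove that almost surely the log-modulus of the sum is within $n^{o(1)}$, in $L^1$, of the largest log-modulus of a summand. The estimate is uniform in the degrees and in all admissible coefficients. It upgrades the main theorem of Kraus, Michelen and O'Rourke to almost sure convergence, removes their non-degeneracy hypothesis, and extends their heavy-tailed theorem to any number of summands of any degrees. It also gives the optimal rate of convergence and a fluctuation theorem. Finally, under a small moment assumption, the limit law persists for $e^{o(n)}$ summands, and we find the law that replaces it for $e^{\alpha n}$ identically distributed summands.

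## 1. Introduction

Let $\mu_1,\dots,\mu_m$ be probability measures on $\mathbb C$. Let $X_{i,k}$ ($i\ge1$, $1\le k\le m$) be independent, with $X_{i,k}\sim\mu_k$, and put
$$p_{k,N}(z)=\prod_{i=1}^N(z-X_{i,k}),\qquad N\ge0 .$$
In the *standard setting* we are given degrees $n_k=n_k(n)\le n$ with $n_1=n$ and $n_k/n\to c_k$, and $\rho_n$ is the empirical measure of the zeros of $F_n=\sum_k p_{k,n_k}$. If every $\mu_k$ has a logarithmic moment, that is $\int\log^+|w|\,d\mu_k<\infty$, put
$$U_\mu(z)=\int\log|z-w|\,d\mu(w),\qquad U=\max_k c_kU_{\mu_k},\qquad \rho=\frac1{2\pi}\Delta U,$$
with the convention $0\cdot(-\infty)=0$.

### Previous results

O'Rourke and Reddy [OR] proved that $\rho_n\to\rho$ in probability for equal degrees and compactly supported laws, under an additional hypothesis such as not being supported on circles. The best results I know are those of Kraus, Michelen and O'Rourke [KMO].

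* **[KMO, Theorem 1.4].** If all $\mu_k$ have a logarithmic moment, and $\mu_k$ is not a point mass whenever $n_k$ is unbounded, then $\rho_n\to\rho$ *in probability*.
* **[KMO, Theorem 1.7].** If $m=2$, $n_1=n_2=n$, and one law has no logarithmic moment, then the behaviour of $\rho_n$ is decided by which summand has the dominant Mahler measure. The heavy-tailed cases with $m\ge3$ or unequal degrees are left unclassified there.

In these results $m$ is fixed and no rate is given. Almost sure convergence is known for the different problem of zeros of derivatives of one such polynomial [AMP, ANP, Z].

### Notation

Write $\langle z\rangle=(1+|z|^2)^{1/2}$. Let $d\sigma=dA/(\pi\langle z\rangle^4)$ be the uniform probability measure on the Riemann sphere $\hat{\mathbb C}$, and let $\|\cdot\|_q$ be the norm of $L^q(\sigma)$.

Let $\mathcal L$ be the class of subharmonic $u\not\equiv-\infty$ on $\mathbb C$ with $u\le\log\langle z\rangle+O(1)$. For $u\in\mathcal L$, let $\rho[u]$ be the probability measure on $\hat{\mathbb C}$ that equals $\Delta u/2\pi$ on $\mathbb C$ and has its remaining mass at $\infty$. Thus $\rho_n=\rho[\frac1n\log|F_n|]$. Put
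$$\kappa(z,w)=\log\frac{|z-w|}{\langle w\rangle},\qquad V_k(z)=\int\kappa(z,w)\,d\mu_k(w).$$
Then $V_k\in\mathcal L$ and $\rho[V_k]=\mu_k$, with no moment assumption. For $\varphi\in C^\infty(\hat{\mathbb C})$ put $\|\varphi\|_*=\sup_z\langle z\rangle^4|\Delta\varphi(z)|<\infty$.

### New results

Call a pair $(\mathbf n,a)\in\mathbb Z_{\ge0}^m\times(\mathbb C^m\setminus\{0\})$ *admissible* if either all $a_k\ge0$, or the polynomials $p_{k,n_k}$ with $a_k\ne0$ are linearly independent. Then $F=\sum_k a_kp_{k,n_k}$ is not identically zero. Some such condition is necessary: if $\mu_1=\mu_2$ is a two-point law, then almost surely $p_{1,n}-p_{2,n}\equiv0$ infinitely often.

**Theorem 1 (no cancellation).** *Let $\mu_1,\dots,\mu_m$ be arbitrary. Almost surely, for every $\varepsilon>0$ there is a random $C<\infty$ such that*
$$\Big\|\log\Big|\sum_k a_kp_{k,n_k}\Big|-\max_k\log|a_kp_{k,n_k}|\,\Big\|_1\le Cn^{\varepsilon}$$
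*for all admissible $(\mathbf n,a)$ and all $n\ge\max(2,n_1,\dots,n_m)$. If at most one $\mu_k$ has finite support, then almost surely every $(\mathbf n,a)$ with $\min_k n_k$ large enough is admissible.*

In particular, the coefficients and degrees may be chosen after seeing the roots. For a pair $(\mathbf n,a)$ define
$$H_k=\frac1n\Big(\log|a_k|+\sum_{i\le n_k}\log\langle X_{i,k}\rangle\Big).$$
In the standard setting $a_k=1$.

**Theorem 2 (strong law).** *The following hold almost surely.*

*(a) For arbitrary laws there is $C<\infty$ such that, for all admissible $(\mathbf n,a)$, all $n\ge\max(3,n_1,\dots,n_m)$ and all $\varphi\in C^\infty(\hat{\mathbb C})$,*
$$\Big|\int\varphi\,d\rho\big[\tfrac1n\log|F|\big]-\int\varphi\,d\rho\big[\max_k(H_k+\tfrac{n_k}nV_k)\big]\Big|\le C\|\varphi\|_*\sqrt{\frac{\log\log n}{n}} .$$

*(b) In the standard setting, if all $\mu_k$ have a logarithmic moment, then $\rho_n\to\rho$ weakly on $\mathbb C$.*

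*(c) In the standard setting with arbitrary laws, the weak limit points of $(\rho_n)$ on $\hat{\mathbb C}$ are exactly the measures $\rho[\max_k(t_k+c_kV_k)]$, where $t$ runs over the limit points in $[-\infty,0]^m$ of the vectors $(H_k-\max_jH_j)_{k\le m}$.*

Part (b) is [KMO, Theorem 1.4] with almost sure convergence and without the non-degeneracy hypothesis. Part (c) reduces every heavy-tailed case to $m$ real random walks. It contains [KMO, Theorem 1.7], since $\log\langle w\rangle-\log^+|w|$ is bounded. It also shows that zeros can escape: if $\mu_2$ is the only law without a logarithmic moment and $c_2>0$, then $\rho_n\to c_2\mu_2+(1-c_2)\delta_\infty$.

**Theorem 3 (rate and fluctuations).** *In the standard setting, suppose that $\int(\log^+|w|)^2d\mu_k<\infty$ and $n_k=c_kn+o(\sqrt n)$ for all $k$. Let $\varphi\in C^\infty(\hat{\mathbb C})$. Then $\int\varphi\,d(\rho_n-\rho)=O(\sqrt{\log\log n/n})$ almost surely, and*
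$$\sqrt n\int\varphi\,d(\rho_n-\rho)\ \xrightarrow{\ d\ }\ \frac1{2\pi}\int\Delta\varphi(z)\max_{k:\ c_kU_{\mu_k}(z)=U(z)}\sqrt{c_k}\,G_k(z)\,dA(z).$$
*Here the $G_k$ are independent centred Gaussian elements of $L^2(\sigma)$, and $G_k$ has the covariance of $\log|\cdot-X_{1,k}|$. In general the almost sure rate cannot be improved, and the limit need not be Gaussian.*

We next let the number of summands grow. For each $n$, let $Z_{k,n}$ be the sum of $M_k=M_k(n)\ge1$ copies of $p_{k,n_k}$, with degrees as in the standard setting. All the copies, over all $k$, are independent. The joint law for different $n$ is arbitrary. Let $\tilde\rho_n$ be the empirical measure of the zeros of $Z_n=\sum_kZ_{k,n}$.

**Theorem 4 (many summands).** *Suppose that $\int|w|^\delta d\mu_k<\infty$ for some $\delta>0$ and all $k$.*

*(a) If $\log M_k=o(n)$ for all $k$, then almost surely $\tilde\rho_n\to\rho$ weakly on $\mathbb C$.*

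*(b) Let $m=1$, let $X\sim\mu_1$ be non-constant, and suppose that $\frac1n\log M_1\to\alpha\in(0,\infty)$. Put $\Phi_z(s)=\frac1s(\alpha+\log\mathbb E|z-X|^s)$ and*
$$U^{(\alpha)}(z)=\begin{cases}\alpha+\log|z-\mathbb EX|&\text{if }\mathbb E|X|<\infty\text{ and this exceeds }\inf_{1\le s\le2}\Phi_z(s),\\ \inf_{0<s\le2}\Phi_z(s)&\text{otherwise.}\end{cases}$$
*Then $\rho^{(\alpha)}=\Delta U^{(\alpha)}/2\pi$ is a probability measure on $\mathbb C$, and almost surely $\tilde\rho_n\to\rho^{(\alpha)}$ weakly.*

*(c) In (b), suppose that $v=\mathbb E|X-\mathbb EX|^2<\infty$. Then $\rho^{(\alpha)}$ is supported in the disc $|z-\mathbb EX|^2\le v/(e^\alpha-1)$. If moreover $|X-\mathbb EX|\le R$ and $\alpha\ge\log(1+R^2/v)$, then $\rho^{(\alpha)}$ has density $v/(\pi(|z-\mathbb EX|^2+v)^2)$ inside this disc, and its remaining mass $1-e^{-\alpha}$ is uniform on the boundary circle.*

By (c), the range $e^{o(n)}$ in (a) is optimal: for Gaussian roots, $\rho^{(\alpha)}\ne\mu_1$ for every $\alpha>0$.

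### Method and credit

The pointwise anti-concentration used in [KMO] gives failure probabilities that can be of order $n^{-1/2}$, which are not summable. We replace it by two estimates. For infinitely supported laws, we use winding numbers to show that a small random factor of a summand is far from any fixed low-dimensional space (Section 3). For finitely supported laws we use a deterministic argument (Section 4). An induction on the set of summands combines them.

Separating finite from infinite support, and gaining summability from high-dimensional anti-concentration, are ideas used for critical points in [AMP]. Sign patterns are used in [Z], in a different way, to obtain uniformity over a linear space. Section 4 adapts the classical Borel–Nevanlinna elimination by logarithmic derivatives. The formula in Theorem 4(b) has the three-phase form found by Derrida, Evans and Speer [DES] for polymers with complex weights; see [KK] for the zeros of the complex random energy model. The use of the Kolmogorov–Rogozin inequality for zeros of random functions follows [KZ].

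## 2. Estimates on the sphere

We use two standard facts of potential theory (see [Ra]). First, if $u\in\mathcal L$, then $u-\log|z|$ extends subharmonically across $\infty$. Hence $u\in L^1(\sigma)$ and
$$\int\varphi\,d\rho[u]=\varphi(\infty)+\frac1{2\pi}\int u\,\Delta\varphi\,dA,\qquad \Big|\int\varphi\,d(\rho[u]-\rho[\tilde u])\Big|\le\|\varphi\|_*\|u-\tilde u\|_1 .\tag{1}$$
Second, $\rho[u](\mathbb C)$ is the limit as $r\to\infty$ of the mean of $u/\log r$ over $|z|=r$. Therefore
$$u\ge V_1-O(1)\quad\Longrightarrow\quad\rho[u](\mathbb C)=1.\tag{2}$$

Let $[z,w]=|z-w|/(\langle z\rangle\langle w\rangle)$ and $[z,\infty]=1/\langle z\rangle$ be the chordal distance. For every $w\in\hat{\mathbb C}$, the variable $[\cdot,w]^2$ is uniform on $[0,1]$ under $\sigma$. Since $\kappa(z,w)=\log[z,w]-\log[z,\infty]$, we get
$$\int\kappa(\cdot,w)\,d\sigma=0,\qquad\|\kappa(\cdot,w)\|_2\le1,\qquad\int\frac{d\sigma(z)}{|z-w|}\le\int\frac{d\sigma(z)}{[z,w]}=2.\tag{3}$$

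For a nonzero rational function $f$ put
$$h(f)=\int\log|f|\,d\sigma,\qquad L(f)=\int\log^+|f|\,d\sigma .$$
We have $L(fg)\le L(f)+L(g)$ and $L(f+g)\le L(f)+L(g)+\log2$. For a polynomial $f=b\prod_i(z-w_i)$,
$$\log|f|=h(f)+\sum_i\kappa(\cdot,w_i),\qquad h(f)=\log|b|+\sum_i\log\langle w_i\rangle .\tag{4}$$
A rational function has *degree at most $D$* if it is a quotient of polynomials of degree at most $D$. Degree is subadditive under sums and products.

**Lemma 5.** *Let $f\ne0$ be rational of degree at most $D$.*

*(a) $\|\log|f|-h(f)\|_2\le2D$.*

*(b) If $T\ge0$ and $\sigma\{|f|\le e^T\}\ge\gamma>0$, then $L(f)\le T+4D\sqrt{(1-\gamma)/\gamma}$.*

*(c) $\|f'/f\|_1\le4D$ and $L(f'/f)\le\log(1+4D)$.*

*(d) Suppose that $f$ is a polynomial of degree at most $\ell$, where $\ell\ge1$, and put $\|f\|_{(\ell)}=\sup_z|f(z)|/\langle z\rangle^\ell$. Then $\|f\|_{(\ell)}\le e^{h(f)}$, and for $t>0$,*
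$$\sigma\{z:|f(z)|\le t^\ell\|f\|_{(\ell)}\langle z\rangle^\ell\}\le2t .$$

*Proof.* (a) This follows from (3) and (4).

(b) By (a), $(h(f)-T)^+\le2D/\sqrt\gamma$. Integrating over $\{|f|>e^T\}$ and using Cauchy–Schwarz gives
$$\int(\log|f|-T)^+d\sigma\le2D\sqrt{1-\gamma}+2D(1-\gamma)/\sqrt\gamma .$$

(c) The function $f'/f$ is a sum of at most $2D$ terms $\pm1/(z-w)$. Use (3), then Jensen's inequality.

(d) Add roots at $\infty$ so that there are $\ell$ roots. By (4), $|f(z)|/\langle z\rangle^\ell=e^{h(f)}\prod_{i\le\ell}[z,w_i]$, which gives the first claim. By Hölder's inequality and (3), $\int\prod_i[z,w_i]^{-1/\ell}d\sigma\le2$. Markov's inequality gives the second claim. ∎

**Lemma 6.** *Let $f_n\neq0$ be polynomials with $\deg f_n\le n$. Suppose that $u_n=\frac1n\log|f_n|$ converges in $\sigma$-measure to an a.e. finite function $u$. Then $u$ agrees a.e. with a member of $\mathcal L$, and $\rho[u_n]\to\rho[u]$ weakly on $\hat{\mathbb C}$.*

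*Proof.* The functions $u_n-h(f_n)/n$ are bounded in $L^2$. Convergence in measure therefore forces $h(f_n)/n$ to be bounded. So $(u_n)$ is bounded in $L^2$ and converges in $L^1$. Also $u_n\le\log\langle z\rangle+C$ by Lemma 5(d). An $L^1$ limit of subharmonic functions has a subharmonic representative, and (1) finishes the proof. ∎

## 3. Laws with infinite support

**Proposition 7.** *Let $\mu$ have infinite support, and fix $m\ge1$, $\varepsilon\in(0,1)$ and $\theta>0$. There is $C$ with the following property. Let $n\ge2$, let $p$ be monic with $N\ge n^\varepsilon$ i.i.d. roots of law $\mu$, and let $\mathcal V$ be a deterministic complex vector space of polynomials with $\dim\mathcal V<m$. Then with probability at least $1-Cn^{-\theta}$,*
$$\sigma\{|p+Q|<e^{-n^\varepsilon}|p|\}\le n^{-2}\qquad\text{for all }Q\in\mathcal V .\tag{5}$$

*Proof.* We may assume that $n$ is large. Put $\ell=\lceil n^{\varepsilon/2}\rceil$ and $\tau=e^{-n^\varepsilon}$. Fix an integer $d$ with
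$$\tfrac\varepsilon2\big(\tfrac{d-1}2-2m\big)\ge m(\theta+2).\tag{6}$$
Choose $x_1,\dots,x_d\in\operatorname{supp}\mu$ and $\eta>0$ with $|x_i-x_j|\ge4\eta$ for $i\ne j$. Let $B_i=\{|z-x_i|<\eta\}$ and $\Gamma_i=\{|z-x_i|=2\eta\}$, and put $B=\bigcup B_i$, $\Gamma=\bigcup\Gamma_i$. Then $\operatorname{dist}(B,\Gamma)\ge\eta$.

Let $r$ be monic with $\ell$ i.i.d. roots of law $\mu(\cdot\mid B)$. In this proof, norms and distances of polynomials refer to $\|\cdot\|_{(\ell)}$. There is $K\ge1$, independent of $\ell$, such that always
$$\|r\|\le K^\ell,\qquad\text{and on }\Gamma:\quad|r(z)|\ge K^{-\ell}\langle z\rangle^\ell,\quad|r'/r|\le\ell/\eta .\tag{7}$$

*Step 1: distance to a subspace.* We claim that for every space $\mathcal U$ of polynomials of degree at most $\ell$ with $\dim\mathcal U<m$,
$$\mathbb P\big(\operatorname{dist}(r,\mathcal U)<K^{-\ell}/10\big)\le C\ell^{\,2m-(d-1)/2}.\tag{8}$$

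Mark $100\ell$ equally spaced points on each $\Gamma_i$. The *pattern* of $f\in\mathcal U$ is the list of signs, in $\{-,0,+\}$, of $\operatorname{Re}f$ and $\operatorname{Im}f$ at the marked points. These are $200d\ell$ linear forms on a real space of dimension less than $2m$. By the standard bound on the number of faces of a hyperplane arrangement [Ma, Chapter 6], there are at most $C\ell^{2m}$ patterns.

Suppose that two possible values $r,\tilde r$ are within $K^{-\ell}/10$ of elements $f,\tilde f\in\mathcal U$ with the same pattern. By (7), $|f/r-1|<1/10$ and $|\tilde f/\tilde r-1|<1/10$ on $\Gamma$. At a marked point, $f$ and $\tilde f$ are nonzero and lie in a common closed quadrant. So $|\arg(r/\tilde r)|\le\pi/2+0.22$ there.

Every point of $\Gamma$ is within arc length $2\pi\eta/(100\ell)$ of a marked point. By (7), the arguments of $r$ and $\tilde r$ each change by less than $0.07$ along such an arc. Hence $r/\tilde r$ avoids $(-\infty,0]$ on $\Gamma$. By the argument principle, $r$ and $\tilde r$ have the same number of roots in each $B_i$.

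Thus, on the event in (8), the vector of root counts in $B_1,\dots,B_d$ lies in a deterministic set of size at most $C\ell^{2m}$. This vector is multinomial with $d$ fixed positive cell probabilities. By Stirling's formula, each of its values has probability at most $C\ell^{-(d-1)/2}$. This proves (8).

*Step 2: independent copies.* Let $r_1,\dots,r_m$ be independent copies of $r$. Apply (8) to each $r_j$ and the span of the others. Outside an event of probability at most $C\ell^{2m-(d-1)/2}$,
$$\Big\|\sum_jb_jr_j\Big\|\ge\frac{K^{-\ell}}{10}\max_j|b_j|\qquad\text{for all }b\in\mathbb C^m.\tag{9}$$

*Step 3: approximation on small sets.* Let $\mathcal W$ be any space of rational functions with $\dim\mathcal W<m$. Call $r$ *bad* if some $g\in\mathcal W$ satisfies $\sigma\{|r+g|<\tau|r|\}>n^{-2}$. Let $\beta$ be the probability that $r$ is bad.

By Fatou's lemma, the measure of this set is lower semicontinuous in $g$. So for bad $r$ we can choose a witness $g_r$ measurably, from a fixed countable dense subset of $\mathcal W$. Put $E(r)=\{|r+g_r|<\tau|r|\}$ if $r$ is bad, and $E(r)=\emptyset$ otherwise. By Fubini's theorem and Jensen's inequality,
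$$\mathbb E\,\sigma\Big(\bigcap_{j\le m}E(r_j)\Big)=\int\mathbb P(z\in E(r))^m\,d\sigma(z)\ge(n^{-2}\beta)^m .$$

If all the $r_j$ are bad, then since $\dim\mathcal W<m$ there is $b$ with $\max_j|b_j|=1$ and $\sum_jb_jg_{r_j}=0$. The polynomial
$$f=\sum_jb_jr_j=\sum_jb_j(r_j+g_{r_j})$$
satisfies $|f(z)|\le m\tau K^\ell\langle z\rangle^\ell$ on $\bigcap_jE(r_j)$. If (9) also holds, Lemma 5(d) shows that this intersection has measure at most $2K^2(10m\tau)^{1/\ell}$. Therefore
$$(n^{-2}\beta)^m\le C\ell^{\,2m-(d-1)/2}+Ce^{-n^\varepsilon/\ell}.$$
By (6), $\beta\le Cn^{-\theta}$, uniformly in $\mathcal W$.

*Step 4: conclusion.* With probability at least $1-e^{-cn^\varepsilon}$, at least $\ell$ roots of $p$ lie in $B$. Condition on the set of indices of the roots in $B$, and on all roots except the first $\ell$ of those in $B$. Then $p=rs$, where $s$ is fixed and $r$ has the law above. If (5) fails, then $r$ is bad for $\mathcal W=\{Q/s:Q\in\mathcal V\}$. Step 3 finishes the proof. ∎

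## 4. A deterministic estimate

Fix a finite nonempty set $S\subset\mathbb C$. For $e\in\mathbb Z^S$ write $u_e(z)=\prod_{s\in S}(z-s)^{e(s)}$ and $|e|=\max_s|e(s)|$.

**Proposition 8.** *There are constants $1\le C_1\le C_2\le\cdots$, depending only on $S$, with the following property. Let $D\ge1$ and $n\ge2$. For $1\le k\le q$ let $g_k=A_ku_{e_k}$, where $A_k$ is rational of degree at most $D$ and $|e_k|\le n$. Suppose that $A_1\ne0$ and that $|e_k-e_1|\ge C_qD$ for all $k\ge2$. Then $F=\sum_kg_k$ is nonzero, and*
$$L(g_1/F)\le C_q(D+\log n).$$

*Proof.* We use induction on $q$. The case $q=1$ is trivial. Let $q\ge2$. We may assume that every $A_k\ne0$, since a zero term can be dropped. Below, $C$ denotes constants depending only on $S$ and $q$, and $C_q$ is chosen large at the end. For $k<q$ put
$$b_k=\frac{g_k'}{g_k}-\frac{g_q'}{g_q}=\Big(\frac{A_k'}{A_k}-\frac{A_q'}{A_q}\Big)+\sum_{s\in S}\frac{e_k(s)-e_q(s)}{z-s}.\tag{10}$$
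Each $b_k$ has degree at most $4D+|S|$.

We first bound $b_1$ from below. For $s\in S$ let $\Omega_s$ be the set where $|z-s|^{-1}\ge1+\sum_{s'\ne s}|z-s'|^{-1}$, and put $\gamma=\frac12\min_s\sigma(\Omega_s)>0$. Let $E=|e_1-e_q|\ge C_qD$, and choose $s$ at which this maximum is attained.

For $k=1$, the sum over $S$ in (10) has modulus at least $E$ on $\Omega_s$. By Lemma 5(c) and Markov's inequality, the bracket in (10) has modulus greater than $E/2$ on a set of measure at most $16D/E$. So if $C_q\ge16/\gamma$, then $|b_1|\ge E/2\ge1$ on a set of measure at least $\gamma$. Hence $b_1\ne0$, and Lemma 5(b) gives $L(1/b_1)\le CD$.

Now put
$$\tilde F=F'-\frac{g_q'}{g_q}F=\sum_{k<q}(b_kA_k)u_{e_k}.$$
The coefficients $b_kA_k$ have degree at most $(5+|S|)D$. If $C_q\ge(5+|S|)C_{q-1}$, the induction hypothesis gives $\tilde F\ne0$ and $L(b_1g_1/\tilde F)\le C(D+\log n)$. In particular $F\ne0$.

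The quotient $\tilde F/F$ is the logarithmic derivative of $F/g_q$, which has degree at most $C(D+n)$. By Lemma 5(c), $L(\tilde F/F)\le C(D+\log n)$. The identity
$$\frac{g_1}F=\frac1{b_1}\cdot\frac{b_1g_1}{\tilde F}\cdot\frac{\tilde F}F$$
completes the induction. ∎

## 5. Proof of Theorem 1

It suffices to treat one $\varepsilon\in(0,1)$, and then take a sequence $\varepsilon\to0$. Write $p_k=p_{k,n_k}$. Given $n$ and $\mathbf n\in\{0,\dots,n\}^m$, call $k$ *rich* if $\mu_k$ has infinite support and $n_k\ge n^\varepsilon$.

For rich $k$, apply Proposition 7 with $\theta=m+2$, conditionally on the other polynomials. A union bound over $\mathbf n$ and $k$, and the Borel–Cantelli lemma, show that almost surely:

$(*)$ For all large $n$, all $\mathbf n\in\{0,\dots,n\}^m$ and all rich $k$, inequality (5) holds with $p=p_k$ and $\mathcal V=\operatorname{span}\{p_j:j\ne k\}$.

Fix an outcome for which $(*)$ holds and every root lies in the support of its law. The rest of the argument is deterministic. Constants may depend on the outcome, but not on $(\mathbf n,a)$.

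Put $F_J=\sum_{k\in J}a_kp_k$. We prove the following by induction on $|I|$.

**Claim.** *Let $\emptyset\ne I\subset\{1,\dots,m\}$. There is $C$ such that, for every admissible $(\mathbf n,a)$ with $\{k:a_k\ne0\}=I$,*
$$L(a_kp_k/F_I)\le Cn^\varepsilon\quad(k\in I),\qquad\text{where }n=\max\big(2,\max_{k\in I}n_k\big).$$

The Claim gives the estimate in the theorem. Indeed, $\log|F_I|-\max_k\log|a_kp_k|$ is at most $\log m$, and its negative part is at most $\sum_{k\in I}\log^+|a_kp_k/F_I|$.

The case $|I|=1$ is trivial, so let $|I|\ge2$. We may set $n_k=0$ for $k\notin I$. Restricting $a$ to a nonempty subset of $I$ preserves admissibility. We make two observations.

*Splitting.* For a given $(\mathbf n,a)$, it suffices to find a nonempty proper subset $J\subset I$ with $L(F_J/F_I)\le Cn^\varepsilon$. The same bound then holds for $F_{I\setminus J}/F_I=1-F_J/F_I$, with a larger constant. For $k\in J$, write $a_kp_k/F_I=(a_kp_k/F_J)(F_J/F_I)$ and use the induction hypothesis. The same argument applies to $k\in I\setminus J$.

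*Fixed tuples.* Let $(q_k)_{k\in I}$ be fixed monic polynomials of degree at most $\ell$. Then $L(a_kq_k/\sum_ja_jq_j)$ is bounded over all nonzero $a\ge0$. If the $q_k$ are linearly independent, it is bounded over all nonzero complex $a$. To see this, normalise $\max_j|a_j|=1$. By compactness, $\|\sum_ja_jq_j\|_{(\ell)}$ is bounded away from zero. Lemma 5(d) and (a) then bound $L(1/\sum_ja_jq_j)$.

The second observation handles any finite set of degree vectors, so we may assume that $n$ is large.

**Case 1: some $k\in I$ is rich.** By $(*)$, $|a_kp_k/F_I|\le e^{n^\varepsilon}$ outside a set of measure at most $n^{-2}$. Lemma 5(b) gives $L(a_kp_k/F_I)\le n^\varepsilon+5$. Split with $J=\{k\}$.

**Case 2: no $k\in I$ is rich.** Let $S$ be the union of $\{0\}$ and of the supports of the finitely supported $\mu_k$. For $k\in I$ write $p_k=P_ku_{e_k}$, where $P_k=1$ if $\mu_k$ has finite support, and $P_k=p_k$, $e_k=0$ otherwise.

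Choose $k_0\in I$ and $D_0$ as follows.

* If some $\mu_k$ with $k\in I$ has infinite support, let $k_0$ be such an index and put $D_0=n^\varepsilon$.
* Otherwise let $k_0\in I$ be arbitrary and put $D_0=1$.

In both cases $\deg P_k\le D_0$ for all $k\in I$.

Let $K=m(|S|+1)C_m$, with $C_m$ from Proposition 8. There are at most $m-1$ nonzero distances $|e_k-e_{k_0}|$. So for some $0\le j<m$, none of them lies in $(K^jD_0,K^{j+1}D_0]$. Put
$$J=\{k\in I:|e_k-e_{k_0}|\le K^jD_0\},\qquad D=m(|S|+1)K^jD_0 .$$
Then $F_J=Au_{e_{k_0}}$, where $A=\sum_{k\in J}a_kP_ku_{e_k-e_{k_0}}$ has degree at most $D$. By admissibility, $A\ne0$. For $k\in I\setminus J$ we have $|e_k-e_{k_0}|>K^{j+1}D_0=C_mD$.

If $J\ne I$, apply Proposition 8 with $g_1=F_J$ and the remaining terms $a_kP_ku_{e_k}$, $k\in I\setminus J$. It gives
$$L(F_J/F_I)\le C_m(D+\log n)\le Cn^\varepsilon,$$
and we split.

Suppose that $J=I$. If $\mu_{k_0}$ has infinite support, then $e_{k_0}=0$, so $n\le|S|K^mn^\varepsilon$. This is false for large $n$. Otherwise all $\mu_k$ with $k\in I$ have finite support, and $|e_k-e_{k_0}|\le K^m$ for all $k\in I$. After division by its greatest common divisor, the tuple $(p_k)_{k\in I}$ then belongs to a fixed finite set of tuples. This division changes neither the ratios $a_kp_k/F_I$ nor linear independence. So the observation on fixed tuples applies. The Claim is proved.

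Finally, suppose that at most one $\mu_k$ has finite support, and consider a nontrivial linear relation among the $p_k$. Let $n$ be the largest degree that occurs in it. At least two of the polynomials in the relation have degree $n$, so one of these is rich. It lies in the span of the others in the relation, which contradicts $(*)$ when $n$ is large. Hence the $p_k$ are linearly independent once $\min_kn_k$ is large. ∎

## 6. Proofs of Theorems 2 and 3

Pinelis [Pi, Theorem 3.5] proved that independent centred vectors $Y_i$ in a separable Hilbert space, with $\|Y_i\|\le b$, satisfy $\mathbb P(\max_{N\le n}\|\sum_{i\le N}Y_i\|\ge x)\le2e^{-x^2/(2nb^2)}$. By (3), this gives
$$\mathbb P\Big(\max_{N\le n}\Big\|\sum_{i\le N}\big(\kappa(\cdot,X_{i,k})-V_k\big)\Big\|_2\ge x\Big)\le2e^{-x^2/(8n)}.\tag{11}$$

**Proof of Theorem 2.** Apply (11) with $n=2^j$ and $x=4\sqrt{2^j\log j}$, and use the Borel–Cantelli lemma. It follows that the maximum in (11) is almost surely $O(\sqrt{n\log\log n})$. By (4) and Theorem 1, almost surely
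$$\Big\|\frac1n\log|F|-\max_k\Big(H_k+\frac{n_k}nV_k\Big)\Big\|_1\le C\sqrt{\frac{\log\log n}n}\tag{12}$$
for all admissible pairs. With (1), this proves (a).

For (b), the strong law of large numbers gives $H_k\to c_k\mathbb E\log\langle X_{1,k}\rangle$, also when $c_k=0$. Since $U_{\mu_k}=V_k+\mathbb E\log\langle X_{1,k}\rangle$, (12) shows that $\frac1n\log|F_n|\to U$ in $L^1$. Thus $\rho_n\to\rho[U]$ on $\hat{\mathbb C}$. Since $U\ge U_{\mu_1}$, (2) shows that the limit has no mass at $\infty$. So the convergence is weak convergence on $\mathbb C$.

For (c), subtracting the constant $\max_jH_j$ from a potential does not change its measure. The set of pairs $(c,t)\in[0,1]^m\times[-\infty,0]^m$ with $\max_kt_k=0$ is compact. On it, the map $(c,t)\mapsto\max_k(t_k+c_kV_k)\in L^1$ is continuous, by dominated convergence with majorant $\max_k|V_k|$. Now (c) follows from (a) and (1) by passing to subsequences. ∎

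**Proof of Theorem 3.** By the Hartman–Wintner law of the iterated logarithm,
$$H_k=c_k\mathbb E\log\langle X_{1,k}\rangle+O\big(\sqrt{\log\log n/n}\big)$$
almost surely. The rate follows from (12) and (1).

By (3), $\mathbb E\|\log|\cdot-X_{1,k}|\|_2^2<\infty$. The central limit theorem in the Hilbert space $L^2(\sigma)$ gives
$$Y_{k,n}:=n^{-1/2}\big(\log|p_{k,n_k}|-nc_kU_{\mu_k}\big)\xrightarrow{\ d\ }\sqrt{c_k}\,G_k,$$
jointly in $k$. Define maps $L^1(\sigma)^m\to L^1(\sigma)$ by
$$\Psi_n(y)=\max_k\big(y_k-\sqrt n\,(U-c_kU_{\mu_k})\big),\qquad\Psi(y)(z)=\max_{k:\ c_kU_{\mu_k}(z)=U(z)}y_k(z).$$
These maps are uniformly Lipschitz. For each $y$ we have $|\Psi_n(y)|\le\max_k|y_k|$, so $\Psi_n(y)\to\Psi(y)$ by dominated convergence. The extended continuous mapping theorem gives
$$n^{-1/2}\big(\max_k\log|p_{k,n_k}|-nU\big)=\Psi_n\big((Y_{k,n})_k\big)\xrightarrow{\ d\ }\Psi\big((\sqrt{c_k}\,G_k)_k\big).$$
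By Theorem 1 with $\varepsilon=1/4$, we may replace $\max_k\log|p_{k,n_k}|$ by $\log|F_n|$. Then (1) gives the stated limit.

For sharpness, take $m=2$, $n_1=n_2=n$ and $\mu_1=\mu_2=\frac12(\delta_1+\delta_{-1})$. Put $T_k=\sum_{i\le n}X_{i,k}$ and $g=\frac12\log|(z-1)/(z+1)|$. Then
$$\max_k\log|p_{k,n}|=nU+\tfrac12(T_1+T_2)\,g+\tfrac12|T_1-T_2|\,|g| .$$
Away from $\pm1$, the function $g$ is harmonic, and $\Delta|g|$ is a measure with positive density on the imaginary axis. Take $\varphi\ge0$ vanishing near $\pm1$, with $\varphi(0)>0$. By Theorem 1, almost surely
$$n\int\varphi\,d(\rho_n-\rho)=c_\varphi|T_1-T_2|+O(n^{1/4}),\qquad c_\varphi>0 .$$
So the limit law is half-normal, and the law of the iterated logarithm shows that the rate is attained. ∎

## 7. Proof of Theorem 4

By Fubini's theorem, a pointwise asymptotic statement that holds almost surely for almost every fixed $z$ also holds, almost surely, for almost every $z$. We use this without further comment.

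### Part (a)

By Lemma 6 and (2), it suffices to show that almost surely $\frac1n\log|Z_n|\to U$ in measure.

*Upper bound.* Fix $z$ at which every $U_{\mu_k}$ is finite. For $0<s\le\min(1,\delta)$,
$$\mathbb E|Z_{k,n}(z)|^s\le M_k\big(\mathbb E|z-X_{1,k}|^s\big)^{n_k}.$$
Also $\frac1s\log\mathbb E|z-X_{1,k}|^s\to U_{\mu_k}(z)$ as $s\downarrow0$. Markov's inequality and the Borel–Cantelli lemma give, almost surely,
$$\limsup_n\tfrac1n\log|Z_{k,n}|\le c_kU_{\mu_k}\quad\text{a.e.}\tag{13}$$

*Infinitely supported types.* Let $I$ be the set of $k$ for which $c_k>0$ and $\mu_k$ has infinite support. For $k\in I$, let $p$ be the first summand of $Z_{k,n}$. The variable $\log\langle X_{1,k}\rangle$ has an exponential moment. So (4), (11) and Chernoff's bound show that almost surely $\frac1n\log|p|\to c_kU_{\mu_k}$ in $L^2$.

Condition on all the other summands, and apply Proposition 7 with $\mathcal V=\operatorname{span}\{Z_n-p\}$, $\varepsilon=1/2$ and $\theta=2$. Almost surely, for large $n$, we have $|Z_n|\ge e^{-\sqrt n}|p|$ outside a set of measure at most $n^{-2}$. Hence
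$$\tfrac1n\log|Z_n|\ge U'-o(1)\ \text{ in measure},\qquad U':=\max_{k\in I}c_kU_{\mu_k}.\tag{14}$$
Here and below, an empty maximum is $-\infty$.

*The other types.* Group the indices $k\notin I$ according to the finitely supported, possibly zero, measure $\nu=c_k\mu_k$. Let $Z_n^\nu$ be the sum of the $Z_{k,n}$ in the group.

By Hoeffding's inequality and a union bound over $e^{o(n)}$ summands, almost surely every summand in the group vanishes to order $n\nu(\{s\})+o(n)$ at each $s\in\operatorname{supp}\nu$, uniformly. Taking out a common factor, we get
$$Z_n^\nu=f_n\prod_{s\in\operatorname{supp}\nu}(z-s)^{n\nu(\{s\})+o(n)},$$
where $f_n$ is a sum of monic polynomials of degree $o(n)$. This also holds for $\nu=0$.

The leading coefficient of $f_n$ is a positive integer, so $h(f_n)\ge0$ by (4). By Lemma 5(a), $\frac1n\log|f_n|\ge-o(1)$ in measure. Together with (13), this gives $\frac1n\log|Z_n^\nu|\to U_\nu$ in measure.

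*Conclusion.* Let $U''=\max_\nu U_\nu$, so that $U=\max(U',U'')$. For distinct groups, $U_\nu-U_{\nu'}$ is harmonic and nonconstant off a finite set, so it is nonzero almost everywhere. On $\{U''>U'\}$, therefore, at almost every point one group has a strictly larger exponential rate than every other group and than every $Z_{k,n}$ with $k\in I$. So $\frac1n\log|Z_n|\to U''$ in measure on this set. On $\{U'\ge U''\}$, the convergence follows from (13) and (14). ∎

### Part (b)

Write $M=M_1$. Fix $z$ such that $\xi=\log|z-X|$ is integrable and non-constant. This holds for almost every $z$: if $\xi$ is constant, then $z$ lies on the bisector of two fixed points of $\operatorname{supp}\mu_1$. Put
$$\Lambda(s)=\log\mathbb Ee^{s\xi},\qquad\phi=\inf_{0<s\le2}\Phi_z(s).$$
By Jensen's inequality and the moment assumption, $\mathbb E\xi+\alpha/2\le\phi<\infty$. In particular $U^{(\alpha)}\ge U_{\mu_1}$ almost everywhere. By Lemma 6 and (2), it suffices to show that $\frac1n\log|Z_n(z)|\to U^{(\alpha)}(z)$ almost surely.

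Write $Z=Z_n(z)$. It is a sum of $M$ independent copies of $W=p_{1,n}(z)$.

*Upper bounds.* For $0<s\le1$ we have $\mathbb E|Z|^s\le Me^{n\Lambda(s)}$. If $\mathbb E|X|<\infty$, then $\mathbb EZ=M(z-\mathbb EX)^n$.

The von Bahr–Esseen inequality [BE] states that $\mathbb E|\sum Y_j|^s\le2\sum\mathbb E|Y_j|^s$ for independent centred real $Y_j$ and $1\le s\le2$. Applied to real and imaginary parts, it gives $\mathbb E|Z-\mathbb EZ|^s\le CMe^{n\Lambda(s)}$. By Markov's inequality and the Borel–Cantelli lemma, almost surely
$$\limsup\tfrac1n\log|Z|\le\inf_{0<s\le1}\Phi_z(s),\qquad\limsup\tfrac1n\log|Z-\mathbb EZ|\le\inf_{1\le s\le2}\Phi_z(s),$$
the second bound applying when $\mathbb E|X|<\infty$.

In the first case of the definition of $U^{(\alpha)}$, the second bound gives $Z/\mathbb EZ\to1$, and we are done. In the other case the bounds give $\limsup\frac1n\log|Z|\le\phi$. (If $\mathbb E|X|=\infty$, then $\Phi_z=\infty$ on $[1,2]$, and the first bound suffices.) It remains to show that $\liminf\frac1n\log|Z|\ge\phi$.

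*Lower bound.* Let $\mathcal I(x)=\sup_{s\ge0}(sx-\Lambda(s))$. This convex function vanishes for $x\le\mathbb E\xi$. Since $\xi$ is non-constant, $\mathcal I$ is finite, hence continuous, near $\mathbb E\xi$. The function
$$\psi(y)=\inf_{x\le y}\big(\mathcal I(x)+2(y-x)\big)$$
is finite and convex. Since $\Lambda$ is convex and lower semicontinuous, the Legendre transform of $\psi$ equals $\Lambda$ on $[0,2]$ and $+\infty$ elsewhere. By Fenchel duality,
$$\psi(y)=\max_{0\le s\le2}(sy-\Lambda(s)).$$

Fix $y\in(\mathbb E\xi,\phi)$. Then $sy-\Lambda(s)<\alpha$ for every $s\in[0,2]$, so $\psi(y)<\alpha$. Hence there is $x\le y$ with
$$\mathcal I(x)+2(y-x)<\alpha .\tag{15}$$
By the stated properties of $\mathcal I$, we may take $x>\mathbb E\xi$.

Put $\lambda=e^{nx}/4$. By the law of large numbers, $\mathbb P(|W|\le\lambda)\to1$. By Cramér's theorem [DZ, Section 2.2],
$$\pi_n:=\mathbb P(|W|\ge4\lambda)=e^{-n\mathcal I(x)+o(n)} .$$
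For each $n$, one of the choices $Y=\operatorname{Re}W$, $Y=\operatorname{Im}W$ satisfies $\mathbb P(|Y|\ge2\sqrt2\lambda)\ge\pi_n/2$.

Let $Q(Y,\lambda)$ be the supremum of $\mathbb P(Y\in J)$ over closed intervals $J$ of length $\lambda$. No such interval meets both $\{|t|\le\lambda\}$ and $\{|t|\ge2\sqrt2\lambda\}$. So $1-Q(Y,\lambda)\ge\pi_n/2$ for large $n$.

The Kolmogorov–Rogozin inequality [Pe, Chapter 2] states that for independent copies $Y_j$ of $Y$ and $\lambda'\ge\lambda$,
$$Q\Big(\sum_{j\le M}Y_j,\lambda'\Big)\le\frac{C\lambda'}{\lambda\sqrt{M(1-Q(Y,\lambda))}},$$
with $C$ absolute. Taking $\lambda'=2e^{ny}$ gives
$$\mathbb P(|Z|\le e^{ny})\le\exp\Big(-\frac n2\big(\alpha-\mathcal I(x)-2(y-x)\big)+o(n)\Big).$$
This is summable by (15). Apply the Borel–Cantelli lemma and let $y\uparrow\phi$. ∎

### Part (c)

Translate so that $\mathbb EX=0$. Then $\Phi_z(2)=\frac\alpha2+\frac12\log(|z|^2+v)$. This is less than $\alpha+\log|z|$ exactly when $|z|^2>v/(e^\alpha-1)$. In that region $U^{(\alpha)}=\alpha+\log|z|$ is harmonic, which proves the claim about the support.

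Suppose now that $|X|\le R$, and fix $z$ as in part (b). By Cauchy–Schwarz,
$$Y:=\frac{|z-X|^2}{|z|^2+v}\le1+\frac{R^2}v,$$
and $\mathbb EY=1$. The function $s\Lambda'(s)-\Lambda(s)$ is nondecreasing for $s>0$. At $s=2$ it equals $\mathbb E[Y\log Y]\le\log(1+R^2/v)\le\alpha$. Hence
$$s^2\Phi_z'(s)=s\Lambda'(s)-\Lambda(s)-\alpha\le0\qquad\text{on }(0,2].$$
Both infima in the definition of $U^{(\alpha)}$ are therefore attained at $s=2$, and almost everywhere
$$U^{(\alpha)}(z)=\max\Big(\alpha+\log|z|,\ \frac\alpha2+\frac12\log(|z|^2+v)\Big).$$
Taking the Laplacian gives the stated density in the open disc, where the total mass is $e^{-\alpha}$. By rotation invariance, the remaining mass is uniform on the boundary circle. ∎
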